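\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{defintro}[thmintro]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\lie}{\mathfrak}
\newcommand{\call}{\mathcal}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\title[Generic spectra on compact Lie groups]{Irreducibility and linear independence of generic spectra on compact Lie groups}
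\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a compact connected Lie group. We prove that the sum of the squares of two generic left-invariant vector fields has irreducible real eigenspaces if, and only if, the Lie algebra of $G$ has no ideal $\lie{su}(2)$. Three vector fields always suffice.

In the absence of such an ideal, we also exclude resonances. The averaging operator of two generic elements of $G$ has irreducible eigenspaces, and its distinct eigenvalues are linearly independent over the algebraic numbers. If $G$ is moreover semisimple, so are the frequencies of a generic left-invariant metric.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
The Laplacian of a closed connected Riemannian manifold has a discrete spectrum with finite-dimensional eigenspaces. In dimension at least two, a generic metric produces no coincidences in this spectrum. Uhlenbeck \cite{Uhl} showed that the eigenvalues are simple. F\"urst, Hekkelman and Leimbach \cite{FHL} recently showed that the non-zero eigenvalues, and also their rational powers, are linearly independent over $\Q$.

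When a compact group acts by isometries, every eigenspace is a representation and some multiplicities are forced. Guillemin and Yau \cite[Problem~42]{Yau} asked whether these are the only multiplicities of a generic invariant metric. The answer is positive for finite groups, by work of Morozov and Shelukhin \cite{MS} extending that of Zelditch \cite{Zel}, and for free torus actions \cite{CJLS}.

Those proofs perturb the metric in an infinite-dimensional space. For a transitive action, finitely many parameters have to separate infinitely many eigenvalues, and this can fail. Petrecca and R\"oser \cite{PR} proved that an irreducible compact symmetric space has irreducible eigenspaces only in the rank-one case covered by \cite{BGM}. Lauret and Rossi Bertone \cite{LR} treated the simply connected strongly isotropy irreducible spaces. For left-invariant metrics on a compact group, Schueth \cite{Sch} gave a positive answer for products of a torus with copies of $\SU(2)$, and for their quotients by discrete central subgroups.

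In this work we consider an arbitrary compact connected Lie group $G$, with Lie algebra $\lie g$. We ask how few parameters are needed, and which relations among the eigenvalues survive. For $X=(X_1,\dots,X_k)\in\lie g^k$ and $g=(g_1,\dots,g_k)\in G^k$, put
\[
L_X=-\sum_{i=1}^kX_i^2,\qquad (T_gf)(x)=\sum_{i=1}^k\bigl(f(xg_i)+f(xg_i^{-1})\bigr).
\]
If the $X_i$ form a basis of $\lie g$, then $L_X$ is the Laplacian of a left-invariant metric. If they generate $\lie g$, it is a sub-Laplacian. The \emph{averaging operator}, or Hecke operator, $T_g$ is its discrete counterpart, see \cite{GJS,BG}. Both operators commute with left translations and have an orthonormal basis of eigenfunctions. We extend the terminology of \cite{PR} to them.

\begin{defintro}
Such an operator is \emph{$G$-simple} if each of its eigenspaces in $L^2(G,\R)$ is an irreducible real representation of $G$. A property is \emph{generic} if the parameters for which it fails form a meagre set of measure zero.
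\end{defintro}

Our first result determines the number of vector fields that are needed. It does not grow with the group.

\begin{thmintro}[see Thm.~\ref{thm:main}]\label{intro:main}
Let $k\ge2$. The operator $L_X$ is $G$-simple for generic $X\in\lie g^k$ if, and only if, $k\ge3$ or $\lie g$ has no ideal $\lie{su}(2)$. In these cases $T_g$ is $G$-simple for generic $g\in G^k$.
\end{thmintro}

The special case $k=\dim G$ says that generic left-invariant metrics are $G$-simple. The case $k=2$ also has consequences for homogeneous spaces. On a complex Grassmannian of higher rank, where no invariant metric is $G$-simple, the sum of the squares of two generic Killing fields has simple spectrum (Corollary~\ref{cor:homog}).

We then turn to linear relations, and obtain two homogeneous analogues of the result of \cite{FHL}.

\begin{thmintro}[see Thm.~\ref{thm:freq}]\label{intro:freq}
Let $\lie g$ be semisimple with no ideal $\lie{su}(2)$, and let $r\in\R\setminus\{0,1,2,\dots\}$. For a generic left-invariant metric, the $r$-th powers of the distinct non-zero Laplace eigenvalues are linearly independent over $\Qbar$.
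\end{thmintro}

For $r=1/2$ these numbers are the frequencies of the wave equation. The conclusion fails for every excluded value of $r$, because of relations between traces. For averaging operators no such obstruction arises.

\begin{thmintro}[see Thm.~\ref{thm:hecke}]\label{intro:hecke}
Let $k\ge2$ and assume that $\lie g$ has no ideal $\lie{su}(2)$. For generic $g\in G^k$, the distinct eigenvalues of $T_g$ are linearly independent over $\Qbar$.
\end{thmintro}

For example, the averaging operator of two random rotations of $S^n$, $n\ge4$, almost surely has simple eigenvalues on $L^2(S^n)$, and they satisfy no linear relation with algebraic coefficients.

All three theorems rest on one statement about the characteristic polynomial of $X^2+Y^2$ in an irreducible representation. Apart from representations of $\lie{su}(2)$, \emph{every factor of this polynomial contains an eigenvalue attached to the highest weight} (Proposition~\ref{prop:key}). To prove it, we observe that the perturbation series of a factor cannot have a pole at a crossing with a level that the factor does not contain. The link between level crossings and the connectedness of spectral varieties is classical, see e.g.\ \cite{BW,KT}. The reduction to resultants and the computation for $\lie{sl}_2$ that we use are due to Schueth.

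We do not decide which spaces $G/K$ carry a $G$-simple invariant metric. Nor do we determine all linear relations among the Laplace eigenvalues themselves.

Section~\ref{sec:prelim} recalls the algebraic criterion for $G$-simplicity and attaches a set of weights to each factor of a characteristic polynomial. Section~\ref{sec:squares} proves Proposition~\ref{prop:key} and Theorem~\ref{intro:main}. Theorems~\ref{intro:freq} and~\ref{intro:hecke} are proved in Section~\ref{sec:indep}.

\section{The eigenspaces of left-invariant operators}\label{sec:prelim}
\subsection{Preliminaries and notations}
Fix a maximal torus $T\subset G$ with Lie algebra $\lie t$, a system of positive roots with half-sum $\delta$, and an $\Ad(G)$-invariant inner product on $\lie g$. The latter induces an inner product on weights. Complexifications carry the subscript $\C$. For each simple root $\alpha_i$ we choose Chevalley generators $e_i,f_i$ that are adjoint to each other in unitary representations. Elements of $\lie g_\C$ and $G_\C$ are denoted by the same letters as the operators that represent them.

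Throughout, $V$ is an irreducible complex representation with highest weight $\lambda$ and weight spaces $V_\mu$, and $\lambda^*$ is the highest weight of $V^*$. Every weight satisfies $|\mu|\le|\lambda|$. Equality holds exactly for the \emph{extreme} weights, which are the Weyl conjugates of $\lambda$ and have multiplicity one. In particular, $-\lambda$ is a weight of $V$ if, and only if, $V\cong V^*$.

If $V\not\cong V^*$, then $V$ is of \emph{complex type}. Otherwise $V$ carries an invariant bilinear form, and is of \emph{real} or \emph{quaternionic type} according as this form is symmetric or skew \cite{BtD}. We call $V$ \emph{exceptional} if it is non-trivial and $\lie g$ acts on it through the projection onto an ideal $\lie{su}(2)$.

\subsection{Real eigenspaces}
Let $A$ be $L_X$ or $T_g$. On the Peter--Weyl summand $V^*\otimes V$ of $L^2(G,\C)$ it acts by $\id\otimes A^V$, where
\[
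L^V_X=-\sum_iX_i^2,\qquad T^V_g=\sum_i(g_i+g_i^{-1}).
\]
These endomorphisms are Hermitian, and $A^{V^*}$ is the transpose of $A^V$. In the quaternionic case $A^V$ commutes with the quaternionic structure, so its multiplicities are even. Only these facts enter the proof of the following criterion.

\begin{prop}[{\cite[Cor.~3.3]{Sch}}, see also \cite{PR}]\label{prop:crit}
The operator $A$ is $G$-simple if, and only if, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ca} If $W\not\cong V,V^*$, then $A^V$ and $A^W$ have no common eigenvalue.
\item\label{cb} If $V$ is of real or complex type, then $A^V$ has simple eigenvalues.
\item\label{cc} If $V$ is of quaternionic type, then all eigenvalues of $A^V$ have multiplicity two.
\end{enumerate}
\end{prop}

Let $p_V$ be the characteristic polynomial of $A^V$. For fixed $V$ and $W$, the three conditions say that the resultant of $p_V$ with $p_W$, $p_V'$ or $p_V''$, respectively, is non-zero. These resultants are regular functions on $\lie g_\C^k$ or $G_\C^k$, and there are countably many of them. So $A$ is generically $G$-simple as soon as each resultant is non-zero at some complex value of the parameter.

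\subsection{The support of a factor}
From now on we write
\[
p_V(X,Y;u)=\det\bigl(u-X^2-Y^2\bigr)\big|_V,\qquad X,Y\in\lie g_\C .
\]
By a \emph{factor} of a characteristic polynomial we mean a non-constant divisor that is monic in $u$ and whose coefficients are regular functions of the parameters.

The connected group $G_\C$ permutes the irreducible factors of $p_V$, so it fixes every factor. For $X,Y\in\lie t_\C$, the operator $X^2+Y^2$ acts on $V_\mu$ by
\[
E_\mu(X,Y)=\mu(X)^2+\mu(Y)^2 .
\]
The function $E_\mu$ determines $\mu$ up to sign. On $\lie t_\C^2$, every factor is therefore a product of terms $u-E_\mu$.

\begin{defi}
The \emph{support} $S(q)$ of a factor $q$ of $p_V$ is the set of all $\mu$ such that $u-E_\mu$ divides the restriction of $q$ to $\lie t_\C^2$.
\end{defi}

The support consists of weights of $V\oplus V^*$. It is invariant under $-1$ and under the Weyl group, so one of its longest elements is dominant.

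\section{Sums of squares}\label{sec:squares}
\subsection{The longest weight of a factor}
\begin{prop}\label{prop:key}
Let $q$ be a factor of $p_V$, and let $\mu$ be a dominant element of maximal length in $S(q)$.
\begin{enumerate}[label=\textup{\arabic*.}]
\item If $\mu$ is a non-zero multiple of the root of an ideal $\lie{su}(2)$, then $V$ is an exceptional representation of that ideal.
\item Otherwise $\mu\in\{\lambda,\lambda^*\}$.
\end{enumerate}
\end{prop}

We treat one simple ideal at a time.

\begin{lemma}\label{lem:key}
In the above situation, let $\lie a$ be a simple ideal of $\lie g$ with simple roots $\alpha_1,\dots,\alpha_l$. If $l=1$, assume that $\mu$ is not a non-zero multiple of $\alpha_1$. Then $(V\oplus V^*)_\mu$ contains a non-zero vector annihilated by $e_1,\dots,e_l$.
\end{lemma}

\begin{proof}
We begin with two observations for $\mu\ne0$. First, $\mu$ is linearly independent of each $\alpha_i$, since a simple root of $\lie a$ is dominant only if $l=1$. Second,
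\begin{equation}\label{eq:nomix}
2\mu\ne\pm\alpha_i,\qquad 2\mu\neq\pm\alpha_i\pm\alpha_j .
\end{equation}
By dominance and the first observation, only $2\mu=\alpha_i+\alpha_j$ with $i\ne j$ has to be excluded. If $l\ge3$, this sum pairs negatively with a third simple coroot. If $l=2$, its pairing with one of the two simple coroots equals $1$, which is odd.

\smallskip\noindent\emph{Step 1: a second-order formula.}
For $X,Y\in\lie t_\C$ and $z\in\C^l$, put $Z=\sum_iz_i(e_i+f_i)$. We evaluate $q$ at $(X,\Ad(e^Z)Y)$. Its roots there are eigenvalues of
\[
X^2+e^ZY^2e^{-Z}=X^2+Y^2+[Z,Y^2]+\tfrac12[Z,[Z,Y^2]]+\cdots .
\]
Let $n\ge1$ be the exponent of $u-E_\mu$ in $q|_{\lie t_\C^2}$, and let
\[
U=\{(X,Y)\in\lie t_\C^2: E_\nu\ne E_\mu\text{ for all }\nu\in S(q)\setminus\{\pm\mu\}\}.
\]
Near $U\times\{0\}$, the sum of the $n$ roots of $q$ close to $E_\mu$ is holomorphic in $(X,Y,z)$. Let $\sigma(z)$ be its term of degree two in $z$. This is a quadratic form whose coefficients are holomorphic on all of $U$.

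Let $U'\subset U$ be the dense open set on which $E_\nu\neq E_\mu$ also for every weight $\nu\ne\pm\mu$ of $V$ and for $\nu=\mu\pm\alpha_i$. Fix a point of $U'$. Let $P$ be the projection onto $V_\mu+V_{-\mu}$, and let $R$ be the inverse of $E_\mu-X^2-Y^2$ on the remaining weight spaces. By \eqref{eq:nomix} we have $P[Z,Y^2]P=0$.

Replace $z$ by $\epsilon z$. By degenerate perturbation theory \cite[Chap.~II, \S2]{Kato}, the eigenvalues near $E_\mu$ are $E_\mu+\epsilon^2h+o(\epsilon^2)$, where $h$ runs through the eigenvalues of
\begin{equation}\label{eq:eff}
P\Bigl(\tfrac12[Z,[Z,Y^2]]+[Z,Y^2]\,R\,[Z,Y^2]\Bigr)P
\end{equation}
on the image of $P$. Again by \eqref{eq:nomix}, this operator preserves $V_\mu$ and $V_{-\mu}$.

Write $Z_{\nu\mu}\colon V_\mu\to V_\nu$ for the blocks of $Z$. For an intermediate weight $\nu$, put $d_1=\mu(X)^2-\nu(X)^2$ and $d_2=\mu(Y)^2-\nu(Y)^2$. Its contribution to \eqref{eq:eff} on $V_\mu$ is $r(\nu)Z_{\mu\nu}Z_{\nu\mu}$, where
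\[
r(\nu)=d_2-\frac{d_2^2}{d_1+d_2}=\frac{d_1d_2}{d_1+d_2}.
\]
So, with $r_i^\pm=r(\mu\pm\alpha_i)$, the operator \eqref{eq:eff} acts on $V_\mu$ by $\sum_iz_i^2(r_i^+f_ie_i+r_i^-e_if_i)$. Its restriction to $V_{-\mu}$ is the transpose of the same expression on $(V^*)_\mu$.

Let $N_i$ be the restriction of $f_ie_i$ to $(V\oplus V^*)_\mu$. It is Hermitian and non-negative, and $e_if_i=N_i+\langle\mu,\alpha_i^\vee\rangle$ on this space. Define the quadratic form
\[
\tilde\sigma(z)=\sigma(z)-n\sum_iz_i^2\,r_i^-\langle\mu,\alpha_i^\vee\rangle .
\]
We have shown that on $U'$, for every $z$, the number $\tilde\sigma(z)$ is a sum of $n$ eigenvalues of
\begin{equation}\label{eq:N}
\sum_iz_i^2\,(r_i^++r_i^-)\,N_i .
\end{equation}

\smallskip\noindent\emph{Step 2: the diagonal coefficients of $\tilde\sigma$ vanish.}
Fix $i$, and let $\beta$ be the quadratic form $\alpha_i\cdot(2\mu+\alpha_i)$ on $\lie t_\C$. Then
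\[
r_i^+=-\frac{\beta(X)\beta(Y)}{\beta(X)+\beta(Y)}
\]
has a pole along the quadric $\call W=\{\beta(X)+\beta(Y)=0\}$. We claim that at a general point of $\call W$ the function $r_i^++r_i^-$ has a pole, while $\tilde\sigma$ is holomorphic.

If $\mu=0$, then $U=\lie t_\C^2$, $\tilde\sigma=\sigma$ and $r_i^-=r_i^+$, so the claim is clear.

If $\mu\ne0$, then $\call W$ is a quadric of rank four, hence irreducible. Suppose that $E_\nu=E_\mu$ on $\call W$ for some $\nu\ne\pm\mu$. Then $(\nu-\mu)(\nu+\mu)$ is a non-zero multiple of $\beta$. After changing the sign of $\nu$ if necessary, we have $\nu=\mu+c\alpha_i$, and $2\mu+c\alpha_i$ is proportional to $2\mu+\alpha_i$. This forces $c=1$.

Thus the only weights whose level meets $E_\mu$ along all of $\call W$ are $\pm(\mu+\alpha_i)$. They are longer than $\mu$, so they do not lie in $S(q)$. They also differ from $\mu-\alpha_i$. Hence a general point of $\call W$ lies in $U$, and $r_i^-$ is holomorphic there. This proves the claim.

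By Step 1, the coefficient of $z_i^2$ in $\tilde\sigma$ is $(r_i^++r_i^-)s_i$, where $s_i$ is a sum of $n$ eigenvalues of $N_i$. The function $s_i$ is meromorphic and takes finitely many values on a dense open set, so it is constant. The claim forces $s_i=0$.

\smallskip\noindent\emph{Step 3: positivity.}
Choose a point of $U'$ at which all $r_i^++r_i^-$ are non-zero. Consider the $2^l$ vectors $z$ with $z_i^2(r_i^++r_i^-)=1$ for all $i$. For each of them, \eqref{eq:N} is the non-negative operator $N=\sum_iN_i$, so $\tilde\sigma(z)$ is a sum of $n$ eigenvalues of $N$. By Step 2, the average of $\tilde\sigma$ over these vectors is zero. So $N$ has a non-zero kernel, and this kernel is annihilated by every $e_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
On the centre of $\lie g$, the weight $\mu$ agrees with $\pm\lambda$. The representations $V$ and $V^*$ are isotypical for each simple ideal $\lie a$. So whenever Lemma~\ref{lem:key} applies to $\lie a$, the $\lie a$-component of $\mu$ is that of $\lambda$ or that of $\lambda^*$. These two components have the same length.

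In case 1, the lemma applies to all the other simple ideals. Since $\mu$ vanishes on them and on the centre, so does $\lambda$. In case 2, it applies to every simple ideal and gives $|\mu|=|\lambda|$. So $\mu$ is a dominant extreme weight of $V$ or of $V^*$.
\end{proof}

\subsection{The rank-one case}
The following computation is taken from the proof of \cite[Thm.~4.1]{Sch}. Let $e,h,f$ be the standard basis of $\lie{sl}_2(\C)$, and let $V(m)$ be the irreducible representation of highest weight $m$.

\begin{lemma}\label{lem:sl2}
For small $\epsilon>0$, the eigenvalues of $h^2+\epsilon(e+f)^2$ on $V(m)$ are simple if $m$ is even, and have multiplicity at most two if $m$ is odd.
\end{lemma}
\begin{proof}
The operator preserves the two subspaces spanned by the vectors of weight congruent to $m$ and to $m-2$ modulo $4$. On each of them it is a real symmetric tridiagonal matrix with non-zero off-diagonal entries, so it has simple spectrum. If $m$ is even, the two spectra are disjoint at $\epsilon=0$, and hence for small $\epsilon$.
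\end{proof}

\subsection{The main theorem}
\begin{thm}\label{thm:main}
Let $G$ be a compact connected Lie group and let $k\ge2$.
\begin{enumerate}[label=\textup{\arabic*.}]
\item If $k\ge3$ or $\lie g$ has no ideal $\lie{su}(2)$, then $L_X$ and $T_g$ are $G$-simple for generic $X\in\lie g^k$ and $g\in G^k$.
\item If $\lie g$ has an ideal $\lie{su}(2)$, then $L_X$ is not $G$-simple for any $X\in\lie g^2$.
\end{enumerate}
\end{thm}

\begin{proof}
We show first that the resultants belonging to $L_X$ are not identically zero. Unless stated otherwise, we put $X_3=\dots=X_k=0$.

\smallskip\noindent\emph{Conditions \ref{cb} and \ref{cc}.}
For trivial $V$ there is nothing to prove, and for exceptional $V$ we apply Lemma~\ref{lem:sl2}. For any other $V$, Proposition~\ref{prop:key} shows that the support of every irreducible factor of $p_V$ contains $\lambda$; note that $\lambda^*$ is Weyl conjugate to $-\lambda$. The exponent of $u-E_\lambda$ in $p_V|_{\lie t_\C^2}$ is one if $V$ is of complex type, and two otherwise. This bounds the number of irreducible factors of $p_V$, counted with multiplicity.

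If $V$ is of complex type, then $p_V$ is irreducible, so its roots are generically simple.

If $V$ is of quaternionic type, then $p_V$ has multiple roots at every real point. So $p_V=q^2$ with $q$ irreducible, and the roots generically have multiplicity exactly two.

If $V$ is of real type, we must exclude $p_V=q^2$. Let $e,h,f$ be a principal $\lie{sl}_2$-triple with $h$ dominant, and put $m=\lambda(h)$. Under this triple, $V$ is the sum of one copy of $V(m)$ and of representations $V(m')$ with $m'<m$. The symmetric invariant form of $V$ is non-degenerate on $V(m)$, so $m$ is even. By Lemma~\ref{lem:sl2}, the largest eigenvalue of $h^2+\epsilon(e+f)^2$ on $V$ is simple for small $\epsilon>0$. So $p_V$ is not a square.

\smallskip\noindent\emph{Condition \ref{ca}.}
Let $W\not\cong V,V^*$, and suppose that $p_V$ and $p_W$ have a common factor $q$. Apply Proposition~\ref{prop:key} to $q$ for both representations. Case 2 would give $W\cong V$ or $W\cong V^*$. So $V$ and $W$ are exceptional representations of the same ideal, and $k\ge3$ by hypothesis. Take for $X_1,X_2,X_3$ an orthonormal basis of that ideal. Then $L_X^V$ and $L_X^W$ are different scalars.

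\smallskip\noindent\emph{Averaging operators.}
If $g_i=\exp(tX_i)$, then
\begin{equation}\label{eq:limit}
t^{-2}\bigl(T_g^V-2k\bigr)\longrightarrow\sum_iX_i^2\qquad(t\to0).
\end{equation}
So every resultant that is non-zero for $L_X$ is non-zero for $T_g$ when $t\ne0$ is small. This proves the first statement.

\smallskip\noindent\emph{The second statement.}
The adjoint action on the ideal $\lie{su}(2)$ maps $G$ onto $\SO(3)$. Let $J_1,J_2,J_3$ be the infinitesimal rotations about the coordinate axes of $\R^3$. In suitable orthonormal coordinates, the image of $X_1^2+X_2^2$ is $aJ_1^2+bJ_2^2$. The harmonic polynomials $x_3$ and $x_1x_2$ are both eigenvectors of this operator, with eigenvalue $-(a+b)$. They lie in the irreducible representations of dimensions $3$ and $5$, so condition \ref{ca} fails.
\end{proof}

\subsection{Homogeneous spaces}
Let $K\subset G$ be a closed subgroup. Through the action of $G$ on $G/K$, a tuple $X\in\lie g^k$ defines a sum of squares of Killing fields, and $g\in G^k$ defines an averaging operator. On the summand $V^*\otimes V^K$ of $L^2(G/K,\C)$ these operators act by $A^{V^*}\otimes\id$. So Theorem~\ref{thm:main} has the following consequence.

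\begin{corol}\label{cor:homog}
Assume that $k\ge3$, or that $k=2$ and $\lie g$ has no ideal $\lie{su}(2)$. For generic parameters, each eigenvalue of these operators on $G/K$ comes from a single pair $\{V,V^*\}$. Its multiplicity is $\dim V^K$ if $V$ is of real type, and $2\dim V^K$ otherwise.
\end{corol}

In particular, all eigenvalues are simple if $L^2(G/K,\C)$ is a multiplicity-free sum of representations of real type. With $k=2$, this applies to $S^n=\SO(n+1)/\SO(n)$ for $n\ge4$, and to all Grassmannians of subspaces of $\C^n$ for $n\ge3$.

\section{Linear independence}\label{sec:indep}
The proofs in this section use analytic continuation in the complex parameter space. Recall that monodromy is transitive on the roots of an irreducible factor, even after any hypersurface has been removed from the parameter space.

In both theorems it is enough to prove linear independence over $\C$ of the corresponding holomorphic \emph{functions} of the parameter. Indeed, each non-trivial linear combination is then locally a non-zero real-analytic function of the real parameter, so its zero set is null and nowhere dense. There are only countably many combinations with algebraic coefficients.

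\subsection{The frequencies of a left-invariant metric}
\begin{thm}\label{thm:freq}
Let $\lie g$ be semisimple with no ideal $\lie{su}(2)$, and let $r\in\R\setminus\{0,1,2,\dots\}$. For a generic left-invariant metric on $G$, the $r$-th powers of the distinct non-zero eigenvalues of the Laplacian are linearly independent over $\Qbar$.
\end{thm}

\begin{proof}
An element $b\in\Sym^2\lie g_\C$ acts on $V$ through the enveloping algebra. Left-invariant metrics correspond to the positive definite real $b$, and the Laplacian acts by $-b$. Let $b_0$ be the Casimir element, normalized to act by $c(\lambda)=|\lambda|^2+2(\lambda,\delta)$.

Let $q_1,\dots,q_m$ be distinct irreducible factors of the polynomials $\det(u-b)$ of some non-trivial representations. Let $c_1,\dots,c_m>0$ be the corresponding Casimir eigenvalues. Adding $\epsilon b_0$ to $b$ shifts all eigenvalues by the same amount. By continuity in $\epsilon$, this holds factor by factor:
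\begin{equation}\label{eq:shift}
q_i(b+\epsilon b_0;u)=q_i(b;u-\epsilon c_i).
\end{equation}
Put $d_i(b)=q_i(b;0)$. Then $q_i(b;u)=d_i(b-ub_0/c_i)$, so $d_i$ is irreducible and non-constant.

We claim that $d_i$ and $d_j$ are not proportional for $i\ne j$. Otherwise $q_i(b;c_iu)$ and $q_j(b;c_ju)$ are proportional. Substituting $b=X^2+Y^2$, we get two factors whose supports satisfy $S(q_j)=\kappa S(q_i)$, where $\kappa=\sqrt{c_j/c_i}$. Let $\mu$ be a dominant longest element of $S(q_i)$. By Proposition~\ref{prop:key}, we have $c_i=c(\mu)$ and $c_j=c(\kappa\mu)$. Therefore
\[
\kappa^2|\mu|^2+2\kappa(\mu,\delta)=\kappa^2\bigl(|\mu|^2+2(\mu,\delta)\bigr).
\]
Since $\lie g$ is semisimple, $(\mu,\delta)>0$, and so $\kappa=1$. This gives $q_i=q_j$ and proves the claim.

By \eqref{eq:shift}, the discriminant of each $q_j$ is invariant under translation by $\C b_0$. Every line in this direction meets $\{d_i=0\}$, so no discriminant vanishes identically on this hypersurface. Near a general point $b_1$ of $\{d_i=0\}$, all roots of $q_1,\dots,q_m$ are therefore holomorphic, and exactly one of them vanishes at $b_1$. This root belongs to $q_i$, and its value at $b_1+\epsilon b_0$ is $c_i\epsilon$.

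Now suppose that $\sum_xa_x(-x)^r=0$ holds identically on some open set, where $x$ runs through the roots of $q_1,\dots,q_m$. Suppose also that $a_y\ne0$ for a root $y$ of $q_i$. Continue the relation to a point near $b_1$, avoiding the zeros of the $d_j$ and of the discriminants, along a path that carries $y$ to the root vanishing at $b_1$. All the other terms are holomorphic at $b_1$. So a branch of $\epsilon^r$ is holomorphic at $\epsilon=0$, contrary to the hypothesis on $r$.
\end{proof}

\begin{rem}
If $r\ge0$ is an integer, the traces of $b^r$ in the various representations are polynomials of degree $r$ in $b$, with rational coefficients in a Chevalley basis. They are therefore linearly dependent over $\Q$, and the conclusion fails.

For $r=1/2$, neither hypothesis on $\lie g$ can simply be dropped. The powers of a non-trivial character of $G$ have commensurable frequencies. On $\SU(2)$, the operator $-(aJ_1^2+bJ_2^2+cJ_3^2)$ has the eigenvalue $(a+b+c)/4$ on $\C^2$, and the eigenvalue $4(a+b+c)$ on the harmonic polynomial $x_1x_2x_3$.
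\end{rem}

\subsection{Averaging operators}\label{sec:hecke}
\begin{thm}\label{thm:hecke}
Let $k\ge2$ and assume that $\lie g$ has no ideal $\lie{su}(2)$. For generic $g\in G^k$, the distinct eigenvalues of $T_g$ are linearly independent over $\Qbar$.
\end{thm}

\begin{rem}
The statement fails for $G=\SO(3)$ and $k=2$. A vector perpendicular to both axes of rotation is an eigenvector of $T_g$ in $\C^3$. If $x_1$ is its eigenvalue, the other two eigenvalues satisfy $x_2+x_3=x_1+4$, and $4$ is the eigenvalue of the constants.
\end{rem}

Here we set up the proof and settle the complex and quaternionic types. The real type is treated in Subsection~\ref{sec:real}.

Let $\call X=G_\C^k$. We write $(g_1,g_2)$ for the point $(g_1,g_2,1,\dots,1)$. At a point $(s,t)\in T_\C^2$, the operator $T^V$ acts on $V_\mu$ by
\[
F_\mu(s,t)=2k-4+s^\mu+s^{-\mu}+t^\mu+t^{-\mu}.
\]
In contrast with the $E_\mu$, the functions $F_\mu$ are linearly independent when $\mu$ is taken up to sign.

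\begin{lemma}\label{lem:top}
Every factor $Q$ of $\det(u-T_g^V)$ has the root $F_\lambda$ on $T_\C^2$.
\end{lemma}
\begin{proof}
Let $n$ be the degree of $Q$. By \eqref{eq:limit}, the coefficients of $t^{-2n}Q(e^{tX},e^{tY};2k+t^2u)$ stay bounded as $t\to0$. So they converge to polynomials in $(X,Y)$, namely to terms of a Taylor series. The same holds for the cofactor of $Q$, so the limit $q$ is a factor of $p_V$. On the torus, $q$ arises from $Q$ by replacing each $u-F_\mu$ with $u-E_\mu$. Now apply Proposition~\ref{prop:key}.
\end{proof}

Fix a finite set $\call V$ of irreducible representations, no two of which are isomorphic or dual. Consider the product of the distinct irreducible factors of their polynomials $\det(u-T_g^V)$. Let $\call X^\circ\subset\call X$ be the set on which this product has simple roots. By Theorem~\ref{thm:main}, each root belongs to exactly one $V\in\call V$.

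For $g\in\call X^\circ$, let $\call R_g$ be the space of all families $(a_x)$, indexed by the roots, such that $\sum_xa_xx=0$ identically near $g$. Let $\ell_x\colon\call R_g\to\C$ be the coordinate $a_x$. Continuation along a path in $\call X^\circ$ identifies the spaces $\call R_g$ at its ends, and it preserves every linear relation among the functionals $\ell_x$. We have to show that $\call R_g=0$.

Choose $V\in\call V$ with $|\lambda|$ maximal. If $V$ is trivial, the only root is $2k$ and there is nothing to prove. Otherwise, by induction on the size of $\call V$, it suffices to show that $\ell_x=0$ for the roots belonging to $V$.

Let $\mu$ be a weight of $V$. Consider a point of $T_\C^2$ at which $F_\mu\ne F_\nu$ for all weights $\nu\ne\pm\mu$ of $V$. At nearby points of $\call X^\circ$, let $C_\mu$ be the set of roots belonging to $V$ that are close to $F_\mu$. By Lemma~\ref{lem:top} and the transitivity of monodromy, it suffices to prove that
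\begin{equation}\label{eq:goal}
\ell_x=0\quad\text{for all }x\in C_\lambda .
\end{equation}

More generally, an isolated part of the spectrum of $T^V$ at any point of $\call X$ defines a \emph{cluster} of roots at nearby points of $\call X^\circ$. Since $\call X^\circ$ is the complement of a hypersurface, it meets small balls in connected sets, and every path in $\call X$ can be pushed slightly into it. So relations among the $\ell_x$ can be transported along any path in $\call X$ on which the clusters involved stay isolated, up to permuting the roots inside each cluster. Moreover, the points of $T_\C^2$ at which finitely many given $C_\mu$ are defined form a connected set, so we need not specify such a point.

\begin{lemma}\label{lem:sum}
For every extreme weight $\nu$ of $V$, we have $\sum_{x\in C_\nu}\ell_x=0$.
\end{lemma}
\begin{proof}
Take a point of $T_\C^2$ at which the distinct functions $F_\mu$ occurring in $\call V$ have distinct values. Let $B\subset\call X$ be a small ball around it. Given a relation $(a_x)$ at a point of $B\cap\call X^\circ$, let $a^\mu$ be the sum of the $a_x$ over all roots close to $F_\mu$.

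These sums are unchanged by continuation inside $B$. Passing to the limit, we get $\sum a^\mu F_\mu=0$ on $B\cap T_\C^2$. So every $a^\mu$ vanishes. By the maximality of $|\lambda|$, no other member of $\call V$ has the weight $\nu$ or $-\nu$. Hence $a^\nu=\sum_{x\in C_\nu}a_x$.
\end{proof}

If $V$ is of complex or quaternionic type, then $C_\lambda$ consists of a single root, and \eqref{eq:goal} follows.

\subsection{Representations of real type}\label{sec:real}
Let now $V$ be of real type, with invariant symmetric form $(\cdot,\cdot)$. The centre of $\lie g$ acts trivially on $V$. Let $\tilde G$ be the simply connected complex group with Lie algebra $[\lie g_\C,\lie g_\C]$. Fix a regular dominant element $H$ of its coroot lattice on which the weights of $V$ take distinct values.

Choose a simple root $\alpha$ with $m=\langle\lambda,\alpha^\vee\rangle>0$, and put $\mu=\lambda-\alpha$. This weight has multiplicity one. It is linearly independent of $\lambda$, because $\lie g$ has no ideal $\lie{su}(2)$. So $C_\lambda$ and $C_\mu$ are disjoint and have two elements each. Choose vectors $v,\bar v,w,\bar w$ of weights $\lambda,-\lambda,\mu,-\mu$ with $(v,\bar v)=(w,\bar w)=1$.

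We call two clusters of two roots \emph{linked} if there is a functional $\ell$ such that the functionals of each cluster are $\ell$ and $-\ell$. We will show that $C_\lambda$ and $C_\mu$ are linked, and then that some loop exchanges the roots of one of them but not those of the other.

\begin{lemma}\label{lem:link1}
For every extreme weight $\lambda'\ne\pm\lambda$, the clusters $C_\lambda$ and $C_{\lambda'}$ are linked.
\end{lemma}
\begin{proof}
Let $\Pi$ be the projection onto $V_\lambda\oplus V_{-\lambda}$. For $\xi\in\C$ and $\gamma\in\tilde G$, consider the point
\[
g=\bigl(e^{(\tau+\xi)H},\ \gamma e^{\tau H}\gamma^{-1}\bigr),
\]
and put $a=e^{\xi\lambda(H)}$. As $\tau\to+\infty$, the operator $e^{-\tau\lambda(H)}T_g^V$ converges to $a\Pi+\gamma\Pi\gamma^{-1}$, locally uniformly in $(\xi,\gamma)$. So along any fixed path we may work with this limit.

In the basis $v,\bar v$, the invariance and symmetry of the form give
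\begin{equation}\label{eq:compress}
K=\Pi\gamma\Pi=\begin{pmatrix}k_1&k_2\\k_3&k_4\end{pmatrix},\qquad
K'=\Pi\gamma^{-1}\Pi=\begin{pmatrix}k_4&k_2\\k_3&k_1\end{pmatrix},
\end{equation}
where $k_2=(\bar v,\gamma\bar v)$ and $k_3=(v,\gamma v)$. The limit operator has the same non-zero eigenvalues as the block matrix $\left(\begin{smallmatrix}a&aK\\K'&1\end{smallmatrix}\right)$. The eigenvalues of this matrix are the roots of
\begin{equation}\label{eq:quadr}
(u-a)(u-1)=a\,m_j,\qquad j=1,2,
\end{equation}
where $m_{1,2}=k_1k_4+k_2k_3\pm2\sqrt{k_1k_2k_3k_4}$ are the eigenvalues of $KK'$.

These four roots are non-zero on the connected set $\{\gamma:\det(1-KK')\ne0\}$, so there they form an isolated cluster. This set contains a representative $\gamma_0$ of a Weyl group element taking $\lambda$ to $\lambda'$, since $K=0$ at $\gamma_0$. At $\gamma_0$, and for large $a$, the cluster is $C_\lambda\cup C_{\lambda'}$, and $C_\lambda$ consists of the two roots near $a$.

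Keeping $a$ large, move inside this set from $\gamma_0$ to a general $\gamma$. There $m_1\ne m_2$, because matrix coefficients of $V$ do not vanish identically. Also $m_1m_2=(\det K)^2\ne0$. Let $y_j,y_j'$ be the roots of the $j$-th equation \eqref{eq:quadr}, where $y_j$ is the large one. By Lemma~\ref{lem:sum},
\[
\ell_{y_1}+\ell_{y_2}=0 .
\]
As functions of $a$, the two discriminants $a^2+(4m_j-2)a+1$ have simple zeros and no common zero. The two equations have no common root for $a\neq0$. So a suitable loop in $\xi$ exchanges $y_1$ and $y_1'$ while fixing $y_2$, which gives $\ell_{y_1'}+\ell_{y_2}=0$. In the same way, $\ell_{y_1}+\ell_{y_2'}=0$.

Thus all four functionals agree up to sign. We return to $\gamma_0$ and apply Lemma~\ref{lem:sum} to $\lambda$ and to $\lambda'$.
\end{proof}

\begin{lemma}\label{lem:link2}
The clusters $C_\lambda$ and $C_\mu$ are linked.
\end{lemma}
\begin{proof}
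By Lemma~\ref{lem:link1}, we may assume that $\mu$ is not extreme. Let $\lambda'=\lambda-m\alpha$. This is an extreme weight different from $\pm\lambda$ and $\pm\mu$. It suffices to find a loop that carries $C_\lambda$ to $C_\mu$ and $C_{\lambda'}$ to itself.

We first find a point of $T_\C^2$ at which $F_\lambda=F_\mu$ is the only coincidence among the $F_\nu$. Write $(s,t)=(e^X,e^Y)$. With the quadratic forms $\beta=\lambda^2-\mu^2$ and $\eta=\lambda^2+\mu^2$, we have
\[
D:=F_\lambda-F_\mu=\beta(X)+\beta(Y)+\tfrac1{12}\bigl(\beta(X)\eta(X)+\beta(Y)\eta(Y)\bigr)+\cdots .
\]
The leading term is irreducible, so $D$ is irreducible in the ring of holomorphic germs at the origin.

Suppose that $D$ divides $F_\nu-F_{\nu'}$, where $\nu\ne\pm\nu'$. In degree two, this gives $\nu^2-\nu'^2=\kappa\beta$ with $\kappa\ne0$. Put $\theta=\nu^2+\nu'^2-\eta$. In degrees three and four, we find that $\beta(X)+\beta(Y)$ divides $\beta(X)\theta(X)+\beta(Y)\theta(Y)$. Hence it divides $\theta(X)-\theta(Y)$, which is antisymmetric and of the same degree. So $\theta=0$, and
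\[
2\nu^2=(1+\kappa)\lambda^2+(1-\kappa)\mu^2 .
\]
The left side has rank at most one, so $\kappa=\pm1$. Therefore $\{\pm\nu,\pm\nu'\}=\{\pm\lambda,\pm\mu\}$.

It follows that there is a point near the origin at which $D=0$ and $dD\ne0$, no other coincidence occurs among the weights of $V$, and
\[
d_0:=t^\lambda+t^{-\lambda}-t^\mu-t^{-\mu}\ne0 .
\]
Let $(s,t)$ vary in a small disc through this point, with coordinate $D$. Replace $t$ by $e^Zte^{-Z}$, where $Z=z(e_\alpha+f_\alpha)$.

The operator $T^V$ then preserves the span of $v,f_\alpha v,\dots,f_\alpha^mv$. It has two eigenvalues near $F_\lambda$ on this space. The square of their difference is holomorphic in $(D,z)$, and by first-order perturbation theory it equals
\[
D^2-4m\,d_0^2z^2+O\bigl((|D|+|z|)^3\bigr).
\]
Here $d_0$ is evaluated at the centre of the disc. For small fixed $D\ne0$, this function has a small simple zero in $z$. A loop from $z=0$ around this zero exchanges the two eigenvalues.

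The span of $\bar v,e_\alpha\bar v,\dots,e_\alpha^m\bar v$ is also preserved. It is dual to the first space, and $T^V$ acts on it by the transpose, with the same eigenvalues. So the loop carries $C_\lambda$ to $C_\mu$. The cluster $C_{\lambda'}$ stays isolated and close to its initial position, so it returns to itself.
\end{proof}

\begin{lemma}\label{lem:square}
The product of the functions
\[
B_\lambda(\gamma)=(v,\gamma v)(\bar v,\gamma\bar v),\qquad B_\mu(\gamma)=(w,\gamma w)(\bar w,\gamma\bar w)
\]
is not a square in $\C[\tilde G]$.
\end{lemma}
\begin{proof}
For $y\in V$, put $\Phi(y)=(v,y)(\bar v,y)(w,y)(\bar w,y)$. At $\gamma=\gamma_1e^{\tau H}\gamma_2$, the function $B_\lambda B_\mu$ is a Laurent polynomial in $e^\tau$. Its leading coefficient is $\Phi(\gamma_1v)\Phi(\gamma_2^{-1}\bar v)$, which is not identically zero. So it suffices to show that $\gamma\mapsto\Phi(\gamma v)$ is not a square.

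The ring $\C[\tilde G]$ is factorial and its units are the non-zero constants \cite{Pop}. Let $v_j$ be a highest weight vector for the fundamental weight $\omega_j$. For a Weyl conjugate $\nu$ of $\omega_j$, let $\Delta_\nu(\gamma)$ be the coordinate of weight $\nu$ of $\gamma v_j$. These functions are generalized minors in the sense of \cite{FZ}.

Each $\Delta_{\omega_j}$ is irreducible. Indeed, its divisors are semi-invariant under a Borel subgroup on the right and the opposite one on the left, so they have dominant weights. A fundamental weight is not a sum of two non-zero dominant weights, and a semi-invariant of weight zero is constant. The other $\Delta_\nu$ are left translates of these, hence also irreducible. They are pairwise non-proportional, having distinct weights for the left action of the torus.

Embed $V$ in a tensor product of fundamental representations, with $v$ the product of their highest weight vectors. Let $\omega$ be the fundamental weight dual to $\alpha^\vee$. Comparing the components of $\gamma v$ of weights $\lambda$ and $\lambda-\alpha$, and those of weights $-\lambda$ and $\alpha-\lambda$, we get
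\[
\frac{(\bar w,\gamma v)}{(\bar v,\gamma v)}=c\,\frac{\Delta_{\omega-\alpha}}{\Delta_\omega},\qquad
\frac{(w,\gamma v)}{(v,\gamma v)}=c'\,\frac{\Delta_{\alpha-\omega}}{\Delta_{-\omega}},
\]
with non-zero constants $c,c'$. The ideal containing $\alpha$ has rank at least two, so the four weights $\pm\omega$ and $\pm(\omega-\alpha)$ are distinct. Hence $\Delta_{\omega-\alpha}$ occurs in $\Phi(\gamma v)$ to an odd power.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:hecke}]
Consider the points $(e^{\tau H},\gamma)$, where $\gamma$ lies in a compact subset of $\tilde G$ and $\tau\to+\infty$. The gaps between the distinct eigenvalues of $e^{\tau H}+e^{-\tau H}$ tend to infinity, while $\gamma+\gamma^{-1}$ stays bounded. So $C_\lambda$ and $C_\mu$, defined at $\gamma=1$, stay isolated as $\gamma$ varies. By \eqref{eq:compress} and its analogue for $\mu$, the squared differences of their two roots tend to $16B_\lambda(\gamma)$ and $16B_\mu(\gamma)$.

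By Lemma~\ref{lem:square}, some prime divisor occurs to an odd power in exactly one of $B_\lambda$ and $B_\mu$. Join $\gamma=1$ to a small circle around a general point of this divisor. For large $\tau$, the circle exchanges the roots $x,x'$ of one cluster and fixes the roots $y,y'$ of the other.

By Lemma~\ref{lem:link2}, we may label the roots so that $\ell_x=\ell_y=-\ell_{x'}=-\ell_{y'}$. Continuing the relation $\ell_x=\ell_y$ around the circle gives $\ell_{x'}=\ell_y$. So all four functionals vanish, which proves \eqref{eq:goal}.
\end{proof}

\end{document}
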